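\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}[equation]{Theorem}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Dbar}{\overline{D}}

\begin{document}
\title[Higher topological complexity and level structures]
{Higher topological complexity of real projective space via level structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Davis's lower bounds for the higher topological complexity $\TC_k(RP^{2m})$. It uses neither the Conner--Floyd conjecture nor the structure of the $BP$-homology of elementary abelian $2$-groups. Instead, we evaluate cobordism classes in a ring over which the $2$-series has $2^k$ explicit roots. We also enlarge Davis's explicit family of bounds.
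\end{abstract}
\maketitle

\section{Introduction and main results}\label{introsec}

Farber's topological complexity \cite{F} measures the discontinuity that is unavoidable in planning a motion between two points of a space $Y$. Rudyak \cite{R} extended it to motions through $k$ points. His invariant $\TC_k(Y)$, in its reduced form, is the least $s$ such that $Y^k$ is covered by $s+1$ open sets, over each of which the map $Y^{[0,1]}\to Y^k$ that evaluates a path at $k$ equally spaced times has a section. For real projective space $P^n$, the lower bounds coming from mod 2 cohomology were studied in \cite{CG} and determined in \cite{Dz}. Davis \cite{D} then used Brown--Peterson cohomology to obtain bounds which are often far larger.

The purpose of this paper is to give a simpler proof of the two main theorems of \cite{D}. The first is a general criterion. We write $\nu(n)$ for the $2$-adic valuation of $n$.

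\begin{thm}[{\cite[Thm 1.1]{D}}]\label{genres}
Let $k\ge3$ and $r\ge0$, and let $a_1,\ldots,a_{k-1}$ be positive integers with $a_1+\cdots+a_{k-1}=km-(2^k-1)2^r$. Assume that
\begin{equation}\label{hyp}
\nu\biggl(\prod_{i=1}^{k-1}\binom{a_i}{j_i}\biggr)\ge2^r
\end{equation}
whenever every $j_i\le m$ and $j_1+\cdots+j_{k-1}\ge(k-1)m-(2^k-1)2^r$, and that
\begin{equation}\label{prode}
\nu\biggl(\sum_\ell\prod_{i=1}^{k-1}\binom{a_i}{m-\ell_i}\biggr)=2^r,
\end{equation}
the sum being over all sequences $(\ell_1,\ldots,\ell_{k-1})$ of distinct elements of $\{2^r,2^{r+1},\ldots,2^{r+k-1}\}$. Then
$$\TC_k(P^{2m})\ge2km-(2^k-1)2^{r+1}.$$
\end{thm}

The second theorem gives an explicit family. Let $\alpha(n)$ be the sum of the binary digits of $n$.

\begin{thm}\label{specres}
Let $r\ge0$ and $m=A\cdot2^r$, where $A\ge2^{k-1}$. Then
$$\TC_k(P^{2m})\ge2km-(2^k-1)2^{r+1}$$
in each of the following cases:
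\begin{itemize}
\item[a.] $k\ge3$, $\alpha(A)=2^r+2$, and either $A\equiv5\ (8)$ or $A\equiv2\ (4)$;
\item[b.] $k\ge4$, $r\ge1$, $\alpha(A)=2^r+3$, and $A\equiv3\ (8)$.
\end{itemize}
\end{thm}

This contains \cite[Thm 1.4]{D}, which assumes in addition that $r\ge k-3$ and, in part (a) with $k\ge4$, that $A\equiv6\ (8)$.

Both theorems follow from one statement about polynomials. Let
$$\Delta_k=\sum_\sigma X_{\sigma(1)}X_{\sigma(2)}^2X_{\sigma(3)}^4\cdots X_{\sigma(k)}^{2^{k-1}},$$
summed over the permutations $\sigma$ of $\{1,\ldots,k\}$.

\begin{thm}\label{crit}
Let $f$ be a product of $d$ factors of the form $X_i-X_j$, with $1\le i,j\le k$. Suppose that, in $\Z[X_1,\ldots,X_k]/(X_1^{m+1},\ldots,X_k^{m+1})$, we have
$$f=2^eh\qquad\text{and}\qquad\Delta_k^e\,h\not\equiv0\pmod2$$
for some $e\ge0$. Then $\TC_k(P^{2m})\ge2d$.
\end{thm}

As in \cite{D}, the problem is to show that $f$ is nonzero in the cobordism of $(P^{2m})^k$. Davis does this with two substantial inputs. One is a formula for multiplication by $2^{2^r}$ modulo higher filtration. It is taken from \cite{SW,D2,Ds} and rests on the computation of the $BP$-homology of elementary abelian groups in \cite{JW,JWY}. The other is the Conner--Floyd conjecture, proved by Ravenel and Wilson \cite{RW} and by Mitchell \cite{M}.

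We use neither. We construct a quotient of $MU^*((CP^m)^k)$ in which the formal sums of the $X_i$ are roots of the $2$-series. The coefficient $2$ of the linear term of that series is then a multiple of the product of the nonzero roots, and this is where $\Delta_k$ comes from. The quotient is by a regular sequence, so it is the coefficient ring of a homology theory with products. We detect $f$ by pairing it with a product of $k$ homology classes of $P^{2m}$.

The quotient ring is not new. It is a truncation of Drinfeld's ring of level structures, and we build it by his induction \cite[\S4]{Dr}. Such rings are used in topology in \cite{HKR,GS}, and the expression for the prime as a product of torsion points is well known in Lubin--Tate theory (see \cite{Y}). The closest work known to us is Strickland's \cite{St}. It constructs the same rings over $BP\langle n\rangle^*$ and relates them to Dickson invariants, and it raises the question of connecting these methods with the Conner--Floyd conjecture. Our contribution is the use of these rings to detect classes on products of finite projective spaces, together with the induction on $k$ that shortens the proof of Theorem \ref{specres}.

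Section \ref{pfsec} contains all the proofs. Section \ref{numsec} lists a few cases of Theorem \ref{specres} that lie outside the family in \cite{D}.

\section{Proofs of main theorems}\label{pfsec}

We work with complex cobordism. Write $+_F$ for its formal group law and $[2](T)=T+_FT$ for the $2$-series. Let $v_j$ be the coefficient of $T^{2^j}$ in $[2](T)$, so that $v_0=2$, and put $I_j=(v_0,\ldots,v_{j-1})$ and $I_0=0$. Besides Euler classes, Gysin sequences and the cobordism of $CP^m$, we use two standard facts.
\begin{itemize}
\item[(A)] $MU^*$ is a polynomial ring over $\Z$, concentrated in even degrees, and $v_1,v_2,\ldots$ form part of a set of polynomial generators of $MU^*/2$ (see \cite{L}). Thus $MU^*/I_j$ is a domain in which $v_j\ne0$.
\item[(B)] $MU$ is an $E_\infty$ ring spectrum. Hence, for a finite complex $Z$, the function spectrum $R=\operatorname{Map}(Z_+,MU)$ is an $E_\infty$ $MU$-algebra with $\pi_{-*}R=MU^*(Z)$, and its modules have a triangulated homotopy category with an exact symmetric monoidal product $\wedge_R$ (see \cite{EKMM}).
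\end{itemize}

Let $X\in MU^2(CP^m)$ be the Euler class of the Hopf bundle $H$, and put
$$R^*=MU^*((CP^m)^k)=MU^*[X_1,\ldots,X_k]/(X_1^{m+1},\ldots,X_k^{m+1}).$$
The projection $P^{2m+1}\to CP^m$ is the circle bundle of $H\otimes H$, whose Euler class is $[2](X)$. It pulls $H$ back to the complexification of the real Hopf bundle $\xi$. We use its restriction to $P^{2m}$ to map $R^*$ to $MU^*((P^{2m})^k)$.

We begin with the reduction to cobordism. It is the $MU$ form of \cite[Thm 2.1]{D}, which Davis attributes to suggestions of Gonz\'alez, and the argument goes back to Schwarz \cite{Sw}.

\begin{thm}\label{tcthm}
If a product of $d$ factors $X_i-X_j$ is nonzero in $MU^*((P^{2m})^k)$, then $\TC_k(P^{2m})\ge2d$.
\end{thm}

\begin{proof}
Let $s=\TC_k(P^{2m})$, and cover $(P^{2m})^k$ by $s+1$ open sets as in the definition. On each of them the $k$ projections are homotopic, so the real line bundles $\lambda_i=\xi_i\otimes\xi_k$, $i<k$, are trivial. Their sphere bundles together form a principal bundle with group $G=(\Z/2)^{k-1}$. The trivializations and a partition of unity give a $G$-map from its total space to the join of $s+1$ copies of $G$. Therefore all the $\lambda_i$ are pulled back along one map to the quotient of this join by $G$, a complex of dimension $s$.

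Let $y_i$ be the Euler class of $\lambda_i\otimes\C$. If $2d>s$, it follows that the $d$th power of the ideal $(y_1,\ldots,y_{k-1})$ is zero. But $X_i=X_k+_Fy_i$, so this ideal contains every $X_i-X_j$.
\end{proof}

Next we construct the ring in which we shall compute. Elements and ideals are always homogeneous. Filter $\Lambda=MU^*[[X_1,\ldots,X_k]]$ by letting $\cF^s$ consist of the series with no terms of total degree less than $s$ in the $X_i$. Quotients of $\Lambda$, such as $R^*$, receive the induced filtration.

\begin{lem}\label{level}
There is a regular sequence $b_1,\ldots,b_k$ in $R^*$, each term of which is a nonzerodivisor in $R^*$, such that $\Dbar=R^*/(b_1,\ldots,b_k)$ has the following properties.
\begin{itemize}
\item[i.] $[2](X_i)=0$ in $\Dbar$ for every $i$.
\item[ii.] $\gr\Dbar=(MU^*/I_k)[X_1,\ldots,X_k]/(X_1^{m+1},\ldots,X_k^{m+1})$.
\item[iii.] The element $2$ lies in $\cF^{2^k-1}\Dbar$, and its class in $\gr^{2^k-1}\Dbar$ is $v_k\Delta_k$.
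\end{itemize}
\end{lem}

\begin{proof}
We use the following observation. Let $B$ be a complete, separated filtered ring, and let $b\in B$ have image $\bar b\in\gr^0B$ which is a nonzerodivisor in $\gr B$. Then $b$ is a nonzerodivisor, $B/b$ is complete and separated, and
\begin{equation}\label{grq}
\gr(B/b)=(\gr B)/\bar b.
\end{equation}
Indeed, $by\in\cF^s$ only if $y\in\cF^s$. This gives the first and last assertions. It also shows that $0\to B/\cF^s\xrightarrow{b}B/\cF^s\to B/(b,\cF^s)\to0$ is exact, and the middle assertion follows on taking inverse limits.

We choose $b_1,\ldots,b_k\in\Lambda$ inductively, so that the constant term of $b_i$ is $v_{i-1}$ modulo $I_{i-1}$ and $[2](X_i)\in(b_1,\ldots,b_i)$. Suppose that $b_1,\ldots,b_j$ have been chosen, where $0\le j\le k$, and let $D_j=\Lambda/(b_1,\ldots,b_j)$. By (A) and (\ref{grq}), $D_j$ is complete and separated, with $\gr D_j=(MU^*/I_j)[X_1,\ldots,X_k]$. In particular $D_j$ is a domain.

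Let $V_j\subset D_j$ consist of the formal sums $\epsilon_1X_1+_F\cdots+_F\epsilon_jX_j$ with $\epsilon_i\in\{0,1\}$. These $2^j$ elements are distinct, since their classes in $\gr^1D_j$ are the linear forms $\sum\epsilon_iX_i$. They are roots of $[2](T)$, since $X_1,\ldots,X_j$ are roots and $[2]$ is a homomorphism for $+_F$. Dividing by one linear factor at a time, we obtain
\begin{equation}\label{factor}
[2](T)=U_j(T)\prod_{w\in V_j}(T-w)\qquad\text{in }D_j[[T]].
\end{equation}
Setting all $X_i=0$ and comparing coefficients of $T^{2^j}$ shows that $U_j(0)$ has image $v_j$ in $\gr^0D_j=MU^*/I_j$. If $j<k$, let $b_{j+1}\in\Lambda$ be a lift of $U_j(X_{j+1})$. It has the required constant term, and (\ref{factor}) shows that $[2](X_{j+1})\in(b_1,\ldots,b_{j+1})$. This completes the induction.

Now pass to the images of the $b_i$ in $R^*$. Property (i) holds by construction. Since $\gr R^*$ is free over $MU^*$, (A) and the observation above show that the $b_i$ are nonzerodivisors, that they form a regular sequence, and that (ii) holds.

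Finally, the coefficient of $T$ in (\ref{factor}), for $j=k$, gives
$$2=-U_k(0)\prod_{0\ne w\in V_k}w.$$
The class of the right side in $\gr^{2^k-1}$ is $v_k$ times the product of the nonzero linear forms over $\F_2$. That product is $\Delta_k$ mod 2, by Moore's determinant identity. To see this, note that $\Delta_k\equiv\det(X_i^{2^t})_{1\le i\le k,\,0\le t<k}$ is nonzero of degree $2^k-1$, and that it is divisible by each of the $2^k-1$ nonzero linear forms, because setting such a form equal to $0$ makes the rows dependent. This proves (iii).
\end{proof}

The next lemma shows that $\Dbar$ detects classes on $(P^{2m})^k$.

\begin{lem}\label{detect}
If $f\in R^*$ maps to zero in $MU^*((P^{2m})^k)$, then $f$ is zero in $\Dbar$.
\end{lem}

\begin{proof}
Let $R$ be the ring spectrum of (B) for $Z=(CP^m)^k$. For $b\in\pi_nR$, let $R/b$ be the cofiber of $b\colon\Sigma^nR\to R$, and put
$$M=R/b_1\wedge_R\cdots\wedge_RR/b_k.$$
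The sequence is regular, so $\pi_{-*}M=\Dbar$. This is concentrated in even degrees.

We give $M$ a product in the usual way (\cite[Ch.~V]{EKMM}, \cite{St2}). Let $b=b_i$, of even degree $n$. The module $R/b\wedge_RR/b$ is obtained from $R$ by attaching two $(n+1)$-cells along $b$, and then one $(2n+2)$-cell. The map $R\to R/b$ extends over the first two cells because $b$ maps to zero. It extends over the last because $b$ is a nonzerodivisor, so that $\pi_{2n+1}(R/b)=0$. Smashing these extensions together gives an $R$-module map $M\wedge_RM\to M$ that sends $1\wedge1$ to $1$. By $R$-linearity it induces the multiplication of $\Dbar$ on homotopy groups. It therefore gives $M$-homology a natural $MU^*$-bilinear cross product which is this multiplication on coefficients. We need neither associativity nor commutativity.

Let $x_i\in\pi_{-2}M$ be the image of $X_i$, and let $\beta_0,\ldots,\beta_m$ be the basis of $MU_*(CP^m)$ dual to $1,X,\ldots,X^m$. Put
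$$\eta_i=\sum_{t=0}^mx_i^t\beta_t\in M_0(CP^m).$$
Since $x_i^{m+1}=0$, the Kronecker pairing satisfies $\langle g(X),\eta_i\rangle=g(x_i)$ for every power series $g$ over $MU^*$. Hence
$$\langle X^t,[2](X)\cap\eta_i\rangle=x_i^t\,[2](x_i)=0$$
for all $t$, by Lemma \ref{level}(i), and so $[2](X)\cap\eta_i=0$. By the Gysin sequence, $\eta_i$ lifts to $M_0(P^{2m+1})$. It lifts further to a class $\zeta_i\in M_0(P^{2m})$, because $M_0(P^{2m+1},P^{2m})=\pi_{-2m-1}M=0$.

The cross product $\zeta=\zeta_1\times\cdots\times\zeta_k\in M_0((P^{2m})^k)$, bracketed in any fixed way, maps to
$$\sum_{t_1,\ldots,t_k}x_1^{t_1}\cdots x_k^{t_k}\;\beta_{t_1}\times\cdots\times\beta_{t_k}\in M_0((CP^m)^k).$$
So the image of $f$ in $MU^*((P^{2m})^k)$ pairs with $\zeta$ to give $f(x_1,\ldots,x_k)$, which is the image of $f$ in $\Dbar$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
The polynomial $h$ is homogeneous of degree $d$. By Lemma \ref{level}(iii), the image of $f=2^eh$ in $\Dbar$ lies in $\cF^{d+(2^k-1)e}$, and its class in $\gr\Dbar$ is $v_k^e\Delta_k^eh$. This is nonzero by Lemma \ref{level}(ii) and (A). Now apply Lemma \ref{detect} and Theorem \ref{tcthm}.
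\end{proof}

\begin{rmk}
The two lemmas also show that $cX_1^m\cdots X_k^m\ne0$ in $MU^*((P^{2m})^k)$ for every $c\in MU^*$ outside $I_k$. For $c$ a power of $v_k$, this is the $MU$ form of the statement for which \cite{D} appeals to the Conner--Floyd conjecture.
\end{rmk}

From now on $e=2^r$, and polynomials are taken modulo the $X_i^{m+1}$. Note that $\Delta_k^e\equiv\Delta_k(X_1^e,\ldots,X_k^e)$ mod 2.

\begin{proof}[Proof of Theorem \ref{genres}]
Let $f=\prod_{i<k}(X_i-X_k)^{a_i}$, of degree $d=km-(2^k-1)e$. The coefficient of $X_1^{j_1}\cdots X_{k-1}^{j_{k-1}}X_k^{d-\sum j_i}$ in $f$ is $\pm\prod\binom{a_i}{j_i}$. The conditions on the $j_i$ in (\ref{hyp}) say that no exponent in this monomial exceeds $m$. Thus (\ref{hyp}) says that $f=2^eh$ for some $h$. Modulo 2, the coefficient of $X_1^m\cdots X_k^m$ in $\Delta_k^eh$ is
$$2^{-e}\sum_\ell\prod_{i=1}^{k-1}\binom{a_i}{m-\ell_i},$$
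which is odd by (\ref{prode}). So Theorem \ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{specres}]
Call $f$ \emph{$k$-admissible} if it is a product of $km-(2^k-1)e$ differences of $X_1,\ldots,X_k$, and $f=2^eh$ with $\Delta_k^eh\equiv X_1^m\cdots X_k^m$ mod 2. By Theorem \ref{crit}, it suffices to find such an $f$.

We first reduce to the smallest value of $k$. The polynomial $\Delta_k$ is $\Delta_{k-1}X_k^{2^{k-1}}$ plus terms of degree at most $2^{k-2}$ in $X_k$. Suppose that $A\ge2^{k-1}$ and $0\le c<e$. Then $\binom{m-2^{k-1}e+c}{c}$ is odd by Lucas's theorem, and so, mod 2,
\begin{equation}\label{step}
\text{the coefficient of $X_k^m$ in }\Delta_k^e(X_k-X_2)^{m-2^{k-1}e+c}\text{ is }X_2^c\Delta_{k-1}^e.
\end{equation}
Taking $c=0$, we see that if $f$ is $(k-1)$-admissible, then $f\cdot(X_k-X_2)^{m-2^{k-1}e}$ is $k$-admissible. Hence we need only treat $k=3$ in part (a) and $k=4$ in part (b). In both parts the conditions on $A$ force $A>8$.

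Write $x,y,z$ for $X_1^e,X_2^e,X_3^e$, and let
$$f_0=(X_1-X_2)^{2m-8e}(X_3-X_2)^m.$$
By Lemma \ref{techlem} below, the first factor is $2^eh_0$, where
\begin{equation}\label{h0}
h_0\equiv\sum_{i\in S}x^{A-i}y^{A-8+i}\pmod2
\end{equation}
and $S$ is given in the table that follows. Modulo 2, the coefficient of $X_3^m$ in $\Delta_3^e(X_3-X_2)^m\equiv\Delta_3(x,y,z)(z+y)^A$ is
$$Q=\tbinom A4(x^2y^5+xy^6)+\tbinom A2(x^4y^3+xy^6)+\tbinom A1(x^4y^3+x^2y^5).$$
Lucas's theorem gives the last column of the table.
$$\begin{array}{c|cc}
A\bmod8&S&Q\\ \hline
5&\{3,5\}&xy^6+x^4y^3\\
2&\{2,6\}&xy^6+x^4y^3\\
6&\{2,6\}&x^2y^5+x^4y^3\\
3&\{1,3,5,7\}&xy^6+x^2y^5
\end{array}$$
By (\ref{h0}), the coefficient of $x^Ay^A$ in $h_0x^iy^{8-i}$ is odd exactly when $i\in S$.

For part (a), take $f=f_0\cdot(X_1-X_2)^e$, of degree $3m-7e$. We need the coefficient of $x^Ay^A$ in $h_0Q(x+y)$ to be odd. The exponents of $x$ in $Q(x+y)$ are $1,2,4,5$ in the first two rows of the table and $2,3,4,5$ in the third. In each case exactly one of them lies in $S$, so $f$ is $3$-admissible.

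For part (b), where $e$ is even, take
$$f=f_0\cdot(X_1-X_2)^{e/2}(X_4-X_2)^{m-8e+e/2},$$
of degree $4m-15e$. By (\ref{step}) with $c=e/2$, we need the coefficient of $X_1^mX_2^m$ in
$$h_0Q(X_1+X_2)^{e/2}X_2^{e/2}\equiv h_0Qy+h_0Q(X_1X_2)^{e/2}$$
to be odd. The second summand contributes nothing, because its exponents are not multiples of $e$. The exponents of $x$ in $Qy$ are $1$ and $2$, and exactly one of these lies in $S$. So $f$ is $4$-admissible.
\end{proof}

It remains to check the binomial coefficients.

\begin{lem}\label{techlem}
Let $A$ be as in Theorem \ref{specres}, and let $m-8e\le j\le m$. Then $\nu\binom{2m-8e}j\ge e$, with equality exactly when $j=(A-i)e$ for some $i$ in the set $S$ tabulated above.
\end{lem}

\begin{proof}
We use Kummer's formula $\nu\binom NK=\alpha(K)+\alpha(N-K)-\alpha(N)$ and the identity $\alpha(n-1)=\alpha(n)-1+\nu(n)$. They give $\nu\binom{Ne}{Ke}=\nu\binom NK$. For $0\le K<N$ and $0<\delta<e$ they also give
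\begin{align*}
\nu\tbinom{Ne}{Ke+\delta}&=\alpha(K)+\alpha(\delta)+\alpha(N-K-1)+\alpha(e-\delta)-\alpha(N)\\
&>\nu\tbinom NK.
\end{align*}
So it suffices to consider $\binom{2A-8}{A-i}$ for $0\le i\le8$, and by symmetry we may assume that $i\le4$. The same two formulas give
\begin{align*}
\nu\tbinom{2A-8}{A-i}&=\alpha(A-i)+\alpha(A-8+i)-\alpha(A-4)\\
&=\alpha(A)-4+\nu(p_i),
\end{align*}
where
$$p_i=\prod_{0\le t<i}(A-t)\prod_{4\le t<8-i}(A-t).$$
Each of $p_0$ and $p_4$ is a product of four consecutive integers, and
\begin{gather*}
p_1=A(A-4)(A-5)(A-6),\qquad p_2=A(A-1)(A-4)(A-5),\\
p_3=A(A-1)(A-2)(A-4).
\end{gather*}
The valuations are therefore as follows.
$$\begin{array}{c|c|ccccc}
&e+4-\alpha(A)&\nu(p_0)&\nu(p_1)&\nu(p_2)&\nu(p_3)&\nu(p_4)\\ \hline
A\equiv5\ (8)&2&\ge3&\ge3&\ge5&2&\ge3\\
A\equiv2\ (4)&2&\ge3&\ge4&2&\ge4&\ge3\\
A\equiv3\ (8)&1&\ge3&1&2&1&\ge3
\end{array}$$
In each row $\nu(p_i)\ge e+4-\alpha(A)$, with equality exactly when $i\in S$.
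\end{proof}

\section{Numerical results}\label{numsec}

Table \ref{T1} lists some triples $(k,r,A)$ that satisfy the hypotheses of Theorem \ref{specres} but not those of \cite[Thm 1.4]{D}. The first two rows use the congruence classes that are new for $k\ge4$, and the last two have $r<k-3$. The column headed $H^*$ is the best bound from mod 2 cohomology, taken from \cite[Thm 4.1]{D}. After the variables are renumbered, each product used in the proof of Theorem \ref{specres} has the form considered in Theorem \ref{genres}. These bounds are thus further explicit instances of Davis's general criterion.

\begin{table}[ht]
\caption{Lower bounds for $\TC_k(P^{2m})$}\label{T1}
\begin{tabular}{cccc|cc}
$k$&$r$&$A$&$2m$&$H^*$&Theorem \ref{specres}\\ \hline
4&1&53&212&765&788\\
4&1&58&232&765&868\\
5&1&58&232&1020&1036\\
5&1&59&236&1020&1056
\end{tabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{CG} N. Cadavid-Aguilar, J. Gonz\'alez, D. Guti\'errez, A. Guzm\'an-S\'aenz, and A. Lara, \emph{Sequential motion planning algorithms in real projective spaces: an approach to their immersion dimension}, Forum Math. \textbf{30} (2018).
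\bibitem{D} D. M. Davis, \emph{Bounds for higher topological complexity of real projective space implied by $BP$}, Bol. Soc. Mat. Mex., doi:10.1007/s40590-018-0215-9. Numbering follows arXiv:1801.06006.
\bibitem{Dz} D. M. Davis, \emph{A lower bound for higher topological complexity of real projective space}, arXiv:1709.04443.
\bibitem{Ds} D. M. Davis, \emph{$BP$-homology of elementary abelian $2$-groups: $BP$-module structure}, arXiv:1711.10509.
\bibitem{D2} D. M. Davis, \emph{Vector fields on $RP^m\times RP^n$}, Proc. Amer. Math. Soc. \textbf{140} (2012), 4381--4388.
\bibitem{Dr} V. G. Drinfeld, \emph{Elliptic modules}, Math. USSR-Sb. \textbf{23} (1974), 561--592.
\bibitem{EKMM} A. D. Elmendorf, I. Kriz, M. A. Mandell, and J. P. May, \emph{Rings, modules, and algebras in stable homotopy theory}, Math. Surveys Monogr. \textbf{47}, Amer. Math. Soc., 1997.
\bibitem{F} M. Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. \textbf{29} (2003), 211--221.
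\bibitem{GS} J. P. C. Greenlees and N. P. Strickland, \emph{Varieties and local cohomology for chromatic group cohomology rings}, Topology \textbf{38} (1999), 1093--1139.
\bibitem{HKR} M. J. Hopkins, N. J. Kuhn, and D. C. Ravenel, \emph{Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. \textbf{13} (2000), 553--594.
\bibitem{JW} D. C. Johnson and W. S. Wilson, \emph{The Brown--Peterson homology of elementary $p$-groups}, Amer. J. Math. \textbf{107} (1985), 427--453.
\bibitem{JWY} D. C. Johnson, W. S. Wilson, and D. Y. Yan, \emph{Brown--Peterson homology of elementary $p$-groups II}, Topology Appl. \textbf{59} (1994), 117--136.
\bibitem{L} P. S. Landweber, \emph{Annihilator ideals and primitive elements in complex bordism}, Illinois J. Math. \textbf{17} (1973), 273--284.
\bibitem{M} S. A. Mitchell, \emph{A proof of the Conner--Floyd conjecture}, Amer. J. Math. \textbf{106} (1984), 889--891.
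\bibitem{RW} D. C. Ravenel and W. S. Wilson, \emph{The Morava $K$-theories of Eilenberg--MacLane spaces and the Conner--Floyd conjecture}, Amer. J. Math. \textbf{102} (1980), 691--748.
\bibitem{R} Y. B. Rudyak, \emph{On higher analogs of topological complexity}, Topology Appl. \textbf{157} (2010), 916--920.
\bibitem{Sw} A. S. Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. Ser. 2 \textbf{55} (1966), 49--140.
\bibitem{SW} H.-J. Song and W. S. Wilson, \emph{On the nonimmersion of products of real projective spaces}, Trans. Amer. Math. Soc. \textbf{318} (1990), 327--334.
\bibitem{St} N. P. Strickland, \emph{The $BP\langle n\rangle$ cohomology of elementary abelian groups}, arXiv:math/0011120.
\bibitem{St2} N. P. Strickland, \emph{Products on $MU$-modules}, Trans. Amer. Math. Soc. \textbf{351} (1999), 2569--2606.
\bibitem{Y} T. Yoshida, \emph{On non-abelian Lubin--Tate theory via vanishing cycles}, Adv. Stud. Pure Math. \textbf{58} (2010), 361--402.
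\end{thebibliography}

\end{document}
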